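\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{Motives of moduli spaces on birationally Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Following Arapura \cite{arapura}, call a smooth projective variety $M$
\emph{motivated by} $X$ if its motive can be built from that of $X$
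using sums, summands, tensor products and Tate twists. The standard
conjectures and the Hodge conjecture then pass from the powers of $X$
to $M$. Working with Andr\'e's motives, he proved that a smooth
projective moduli space of stable sheaves on a K3 or Abelian surface is
motivated by the surface \cite[Theorem 7.8]{arapura}. B\"ulles
\cite{bulles} lifted this to Chow motives, and Floccari, Fu and Zhang
\cite{ffz} extended it to O'Grady's ten dimensional spaces. For
rational and ruled surfaces, results of the same kind go back to
Ellingsrud and Str\o mme \cite{es}, Beauville \cite{beauville} and
Markman \cite{markman2}. All of this work expresses the diagonal of $M$
as a Chern class, which requires $\Ext^2(E,F)=0$ for distinct points
$E,F$ of $M$. The vanishing holds when $K_X$ is trivial, or when the
polarization $H$ satisfies $K_X\cdot H<0$. Outside these cases moduli
spaces are much less regular. Already on the plane blown up at ten or
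more points they can be disconnected, with components of different
dimensions \cite{ch}.

In this paper we remove the vanishing hypothesis. Call a smooth complex
projective surface $X$ \emph{birationally Poisson} if it is birational
to a surface with a nonzero anticanonical section. This means that $X$
is rational or ruled, or is birational to a K3 or Abelian surface. Our
main result (theorem \ref{thm:main}) is that \emph{every smooth
projective moduli space of stable torsion free sheaves on a
birationally Poisson surface is motivated by the surface, in the
category of Chow motives}. The surface need not be minimal, the
polarization and Chern classes are arbitrary, and the sheaves may be
obstructed. It is enough that $M$ be a smooth connected component of
the reduced moduli space, and stability can be weakened to simplicity.
In particular all these varieties satisfy the Lefschetz standard
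conjecture. When $X$ is rational and $M$ is a fine moduli space, the
integral Chow ring of $M$ equals its integral cohomology ring. For
singular or noncompact moduli spaces, we show that the Chow groups and
the lowest weight part of the homology come from powers of $X$.

The proof does not study the diagonal of $M$ directly. We consider a
generation property for Chow groups which passes to open subsets, and
prove it for the stack of \emph{all} torsion free sheaves. This stack
does not depend on a polarization, so we are free to stratify it using
one for which the diagonal formula is available. A separate argument
shows that the property survives blowing up the surface. The property
is a relative form of the Chow--K\"unneth generation property of
\cite{totaro,bs,cl}. The use of the Harder--Narasimhan stratification
follows Atiyah and Bott \cite{ab}, and the idea of working in a stack
larger than the stable locus was used on ruled surfaces by Walter
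\cite{walter}. Our stratification of semistable sheaves is modelled on
dimension counts in \cite{ky,yoshioka}, and the treatment of blow ups
on \cite{ny}.

The statement one would like, for all sheaves on all surfaces, is
false. We show at the end that it fails for stable sheaves of rank two
on a very general Enriques surface, and for torsion sheaves on rational
surfaces. We do not prove that it fails on \emph{every} surface which
is not birationally Poisson. For singular moduli spaces we obtain only
the pure part of the motive, not the statement about mixed motives
conjectured in \cite{ffz}.

\section{Generation of Chow groups}

We work over $\C$. A stack of finite type will always be a quotient
$[Z/GL_n]$ of an algebraic space of finite type. This class contains
$BGL_n$ and the bounded open substacks of the stack of coherent sheaves
on a projective variety. It is closed under products, and under passage
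to stacks which are representable and of finite type over a member of
the class. We use the Chow groups of \cite{eg,kresch}, with their flat
pullbacks, projective pushforwards, Gysin maps and excision sequences.
Coefficients are rational, except in section \ref{sec:rational} and
corollary \ref{cor:integral}. Chow groups ignore nilpotents, so moduli
spaces and locally closed substacks are given their reduced structure.
A \emph{stratification} is a finite partition, ordered so that each
stratum is open in the union of itself and the later ones.

Fix a smooth projective variety $S$, and let $\X$ and $T$ be stacks of
finite type. Given $\gamma\in CH_*(\X\times S^m)$ and
$\alpha\in CH_*(S^m\times T)$, put
$$\gamma(\alpha)=p_*\delta^!(\gamma\times\alpha)\in CH_*(\X\times T),$$
where $\delta$ is the diagonal of $S^m$ and $p$ is the projection along
$S^m$. This operation commutes with flat pullback and projective
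pushforward in both $\X$ and $T$. We say that $\X$ is \emph{generated
by} $S$ if for every quasiprojective $T$, the classes $\gamma(\alpha)$,
with $m\ge0$, span $CH_*(\X\times T)$. A stack locally of finite type is
generated by $S$ if all its open substacks of finite type are.

\begin{lemma}\label{lemma:formal}
  The class of stacks of finite type generated by $S$ has the following
  properties.
  \begin{enumerate}
  \item It is closed under passage to open substacks.
  \item It contains every stack which has a stratification by members
    of the class.
  \item It contains $BGL_n$ and is closed under products.
  \item It is closed under passage to vector bundles and vector bundle
    stacks.
  \item If $\Y\to\X$ is projective and surjective and $\Y$ belongs to
    the class, then so does $\X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Restriction to an open substack is surjective on Chow groups, which
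  gives (1). For (2), suppose that an open substack $\mathcal U$ and
  its complement are generated by $S$. Given a class on $\X\times T$,
  write its restriction to $\mathcal U\times T$ as
  $\sum\gamma_i(\alpha_i)$, and extend each $\gamma_i$ to
  $\X\times S^{m_i}$. By excision, the difference is pushed forward
  from the complement, so it also has the required form.

  The same argument in the variable $T$ shows that in the definition,
  $T$ may be any algebraic space of finite type. It may even be a
  stack. Indeed, in a given degree $CH_*(\X\times T)$ is unchanged when
  $T$ is replaced by an algebraic space $T'$ which is open in a
  suitable vector bundle over $T$, and every class on $S^m\times T'$ is
  pulled back from $S^m\times T$. Now if $\X_1$ and $\X_2$ are
  generated by $S$, then $CH_*(\X_1\times\X_2\times T)$ is spanned by
  the classes
  $\gamma_1(\gamma_2(\alpha))=(\gamma_1\times\gamma_2)(\alpha)$. Also
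  $CH_*(BGL_n\times T)=CH_*(T)[c_1,\ldots,c_n]$. This proves (3).

  In (4) the pullback on Chow groups is bijective
  \cite[Proposition 4.3.2]{kresch}. In (5) the pushforward is
  surjective, because coefficients are rational.
\end{proof}

\begin{lemma}\label{lemma:ext}
  Let $X$ be a smooth projective surface and $\mathcal B$ a reduced
  stack of finite type generated by $S$. Let $A$ and $Q$ be coherent
  sheaves on $\mathcal B\times X$, flat over $\mathcal B$, such that
  $\dim\Ext^2(Q_b,A_b)$ is constant. Then the stack over $\mathcal B$
  of exact sequences
  $$0\to A_b\to E\to Q_b\to0$$
  is reduced and generated by $S$.
\end{lemma}

\begin{proof}
  Locally on $\mathcal B$, the relative $\RHom(Q,A)$ is a complex of
  vector bundles $V^0\to V^1\to V^2$. The second map has constant rank.
  Since $\mathcal B$ is reduced, its kernel $Z^1$ is a vector bundle
  whose formation commutes with base change. The stack of extensions is
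  therefore locally $[Z^1/V^0]$. So it is a vector bundle stack over
  $\mathcal B$, and lemma \ref{lemma:formal}(4) applies.
\end{proof}

\begin{lemma}\label{lemma:motive}
  Let $M$ be a quasiprojective variety generated by $S$.
  \begin{enumerate}
  \item If $M$ is smooth and projective, then its Chow motive $[M]$ is
    a direct summand of a finite sum $\bigoplus[S^{m_i}](n_i)$.
  \item In general, the lowest weight part $W_{-j}H_j^{BM}(M)$ of
    Borel--Moore homology is spanned by images of the maps
    $\gamma_*:H^*(S^m)\to H_*^{BM}(M)$, with
    $\gamma\in CH_*(M\times S^m)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), take $T=M$ and write the diagonal as
  $\sum\gamma_i(\alpha_i)$, with homogeneous terms. This factors the
  identity of $[M]$ through a sum of the stated form.

  For (2), let $T$ be a resolution of a projective closure of $M$. The
  natural map $H_j(T)\to H_j^{BM}(M)$ has image $W_{-j}H_j^{BM}(M)$
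  \cite[\S7]{jannsen}. It is induced by a graph in $M\times T$. Writing
  the class of this graph as $\sum\gamma_i(\alpha_i)$ factors the map
  through the $\gamma_{i*}$.
\end{proof}

\section{Stable sheaves}\label{sec:stable}

Let $X$ be a smooth projective surface with a polarization $H$.
Stability is meant in the sense of Gieseker, and \cite{hl} is our
reference for the basic facts. For a Chern character
$v\in H^*(X,\Q)$ of positive rank, let $\M(v)$ be the stack of
semistable sheaves, $\bar M(v)$ the projective moduli space, and
$M^s(v)\subset\bar M(v)$ the stable locus.

We need projective spaces which carry families of semistable sheaves.
Choose $n$ so that $E(nH)$ is globally generated and has no higher
cohomology for all $E$ in $\M(v)$. Let $V=\OO(-nH)^{\oplus N}$. Consider
pairs $(E,s)$, where $E$ lies in $\M(v)$ and $s:V\to E$ is a nonzero map
which does not factor through a proper subsheaf with the same reduced
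Hilbert polynomial as $E$. These are the stable pairs for a small
positive stability parameter, and they have a projective fine moduli
space $\bar P_N(v)$ \cite{lepotier,wandel,lin}. It is open in the vector
bundle over $\M(v)$ with fibre $\Hom(V,E)$.

Write $\bar P(v)=\bar P_1(v)$, and let $P(v)\subset\bar P(v)$ be the
preimage of $M^s(v)$. The map $q:P(v)\to M^s(v)$ is a Severi--Brauer
fibration with fibres $\PP H^0(E(nH))$.

For the rest of this section we assume that
\begin{equation*}
  K_X\cdot H<0\quad\text{or}\quad K_X\cong\OO_X.\tag{$*$}
\end{equation*}
Then $M^s(v)$ is smooth of pure dimension $d$, with tangent spaces
$\Ext^1(F,F)$. In the second case the Yoneda product on $\Ext^1(F,F)$
is Mukai's symplectic form, so $d$ is even. The next lemma is the
diagonal formula of Beauville and Markman
\cite{beauville,markman1}; its validity in the Chow ring was noted in
\cite{mz}. We include the computation, since we allow one of the two
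sheaves to be strictly semistable.

\begin{lemma}\label{lemma:diagonal}
  Suppose that $d>0$. Let $Z$ be a smooth irreducible quasiprojective
  variety carrying a flat family $\E$ of sheaves in $\M(v)$, whose
  general member is stable. Let $\mathcal F$ be the universal sheaf on
  $P(v)$, and $\K$ the relative $\RHom(\E,\mathcal F)$ on
  $Z\times P(v)$. Then
  $$c_d(-\K)=[\Gamma],\qquad\text{where }
  \Gamma=Z\times_{\bar M(v)}P(v).$$
\end{lemma}

\begin{proof}
  Since $q$ is a Severi--Brauer fibration, $\Gamma$ is smooth and
  irreducible of codimension $d$. Let $E$ be semistable and $F$ stable,
  both of class $v$. Then $\Hom(E,F)\ne0$ only if $E\cong F$. The group
  $\Ext^2(E,F)=\Hom(F,E\otimes K_X)^*$ always vanishes if
  $K_X\cdot H<0$, and vanishes unless $E\cong F$ if $K_X$ is trivial.

  Suppose first that $K_X$ is trivial. Off $\Gamma$, the complex $\K$
  is a vector bundle of rank $d-2$ placed in degree one. Near a point
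  of $\Gamma$, it is quasi-isomorphic to a complex
  $\OO\to\OO^d\to\OO$ whose maps vanish along $\Gamma$. The normal
  space of $\Gamma$ is $\Ext^1(F,F)$. The derivatives of the two maps
  in the normal directions are, up to sign, the identity of this space
  and the Yoneda product. Hence the entries of each map generate the
  ideal of $\Gamma$.

  Let $\rho$ be the blow up of $\Gamma$, and $i$ the inclusion of the
  exceptional divisor $D$. After pulling back, each of the two maps is
  a local equation of $D$ times a nowhere vanishing map. Represent $\K$
  globally by vector bundles $V^0\to V^1\to V^2$. On the blow up,
  replace $V^0$ by its saturation in $V^1$, and $V^2$ by the image of
  $V^1$. The middle cohomology becomes a vector bundle $W$ of rank
  $d-2$, and in $K$-theory
  $$-\rho^*\K=W+i_*L_0-i_*L_2 .$$
  Here $L_0$ and $L_2$ are line bundles on $D$, which restrict to
  $\OO(-1)$ and $\OO$ on a fibre $\PP^{d-1}$ of $D\to\Gamma$. Let $h$
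  be the hyperplane class of this fibre. Restricting the displayed
  equation to the fibre gives $c(W)=1/(1-h^2)$ there. From the formula
  $c(i_*L)=1+i_*\bigl(c(L(-D))^{-1}\bigr)$, we find that
  $c(i_*L_0-i_*L_2)=1+i_*u$, where $u$ restricts to $h$. Since
  $c_d(W)=0$, it follows that $\rho^*c_d(-\K)=i_*\beta$, where $\beta$
  restricts to $h\,c_{d-2}(W)=h^{d-1}$. Pushing forward by $\rho$ gives
  the lemma.

  If $K_X\cdot H<0$, the same computation applies with $V^2$ and $L_2$
  absent. Now $W$ has rank $d-1$, and on the fibre $c(W)=1/(1-h)$ and
  $u=1$. So again $\beta$ restricts to $h^{d-1}$.
\end{proof}

\begin{prop}\label{prop:stable}
  If $(*)$ holds, then $P(v)$ is generated by $X$.
\end{prop}

\begin{proof}
  If $d=0$, then $P=P(v)$ is a finite union of projective spaces, and
  the claim is clear. So assume $d>0$. With rational coefficients,
  $CH_*(P\times T)$ is spanned by the classes $\xi^kq^*[Z_0]$, where
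  $\xi$ is the relative canonical class of $q$ and $Z_0$ is a
  subvariety of $M^s(v)\times T$. The span of the classes
  $\gamma(\alpha)$ is stable under multiplication by $\xi$. It
  therefore suffices to treat $q^*[Z_0]$.

  Choose a subvariety of $P\times T$ which maps onto $Z_0$ with finite
  generic degree $e$. Let $Z$ be a resolution of its closure in
  $\bar P(v)\times T$. Then $Z$ is projective over $T$, and it carries
  a family $\E$ of semistable sheaves. The pushforward of $[\Gamma]$
  along $P\times Z\to P\times T$ is $e\,q^*[Z_0]$. So it is enough to
  show that $[\Gamma]=c_d(-\K)$ is a sum of classes $\gamma(\alpha)$ on
  $P\times Z$.

  By Grothendieck--Riemann--Roch, $\ch(\K)=\gamma(\alpha)$ with
  $\gamma=\ch(\mathcal F)$ and $\alpha=\ch(\E)^\vee\,\mathrm{td}(X)$.
  A product $\gamma_1(\alpha_1)\cdots\gamma_m(\alpha_m)$ of such
  classes is again of the form $\gamma(\alpha)$. Namely, take $\gamma$
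  and $\alpha$ to be the products of the pullbacks of the $\gamma_i$
  and $\alpha_i$ to $P\times X^m$ and $X^m\times Z$. Since $c_d(-\K)$
  is a polynomial in the components of $\ch(\K)$, the result follows.
\end{proof}

\section{Torsion free sheaves}

We begin with a stratification of $\bar M(v)$, which exists for any
polarization. A point of $\bar M(v)$ is represented by a sheaf
$\bigoplus_{j=1}^kA_j^{\oplus n_j}$, where the $A_j$ are stable and
pairwise nonisomorphic. Its \emph{type} is the unordered list of pairs
$(v_j,n_j)$, where $v_j=\ch(A_j)$. Only finitely many types occur. Let
$\Sigma\subset\bar M(v)$ be the set of points of a given type. Let
$U\subset\prod_jP(v_j)$ be the open set on which the $k$ sheaves are
pairwise nonisomorphic.

\begin{lemma}\label{lemma:types}
  The sets $\Sigma$ stratify $\bar M(v)$, and the natural maps
  $U\to\Sigma$ are projective and surjective.
\end{lemma}

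\begin{proof}
  Consider the projective morphism
  $\psi:\prod_j\bar P(v_j)\to\bar M(v)$ which sends $(E_j)$ to
  $\bigoplus E_j^{\oplus n_j}$. It maps $U$ onto $\Sigma$. The image of
  a point outside $U$ has either more than $\sum n_j$ Jordan--H\"older
  factors, or exactly $\sum n_j$ factors of which fewer than $k$ are
  distinct. Hence $U=\psi^{-1}(\Sigma)$, and $\Sigma$ is open in the
  closed image of $\psi$. Ordering the types by increasing $\sum n_j$,
  and then by decreasing $k$, gives a stratification.
\end{proof}

\begin{prop}\label{prop:semistable}
  If $(*)$ holds, then $\M(v)$ is generated by $X$.
\end{prop}

\begin{proof}
  By lemma \ref{lemma:types} and lemma \ref{lemma:formal}(2),(5), it
  suffices to show that each stack $\Y=U\times_{\bar M(v)}\M(v)$ is
  generated by $X$. A point of $\Y$ consists of a point $u\in U$, with
  its stable sheaves $A_1,\ldots,A_k$, and a semistable sheaf $E$ with
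  Jordan--H\"older factors $A_j$ of multiplicity $n_j$.

  Semistable sheaves with a fixed reduced Hilbert polynomial form an
  Abelian category of finite length. In it, the socle of $E$ is
  $\bigoplus_jA_j\otimes\Hom(A_j,E)$. Dividing by the socle and
  repeating, we obtain layers $\bigoplus_jA_j^{\oplus a^i_j}$ for
  $i=1,\ldots,\ell$. For any sequence $a^1,\ldots,a^\ell$ of nonzero
  vectors, let $\Y(a^1,\ldots,a^\ell)$ be the reduced stack of pairs
  $(u,E)$ with these layers. The numbers $\dim\Hom(A_j,E)$ are upper
  semicontinuous. On a reduced stratum where they are constant, the
  spaces $\Hom(A_j,E)$ form vector bundles. The evaluation map is
  injective on every fibre, so the socle and the quotient by it are
  flat families. Repeating the argument with the quotient shows that
  finitely many of the stacks $\Y(a^1,\ldots,a^\ell)$ stratify $\Y$.

  We show by induction on $\ell$ that these stacks are generated by
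  $X$. For $\ell=0$ the stack is $U$, and proposition
  \ref{prop:stable} applies. For $\ell>0$, put
  $$\mathcal B=\Y(a^2,\ldots,a^\ell)\times\prod_jBGL_{a^1_j}.$$
  A point of $\mathcal B$ is a pair $(u,E')$ together with vector
  spaces $V_j$ of dimension $a^1_j$. Consider the stack over
  $\mathcal B$ of extensions
  $$0\to\bigoplus_jA_j\otimes V_j\to E\to E'\to0.$$
  The group $\Ext^2(E',A_j)=\Hom(A_j,E'\otimes K_X)^*$ is zero if
  $K_X\cdot H<0$. It has dimension $a^2_j$ if $K_X$ is trivial, where
  $a^2=0$ when $\ell=1$. So the stack of extensions is generated by $X$
  by lemma \ref{lemma:ext}.

  For every extension, $\dim\Hom(A_j,E)\ge a^1_j$. Equality for all $j$
  is an open condition, and it says that the given subsheaf is the
  socle. Forgetting the subsheaf maps this open substack to
  $\Y(a^1,\ldots,a^\ell)$, and the relative socle constructed above
  gives an inverse. This completes the induction.
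\end{proof}

Let $\T(X)$ be the stack of all nonzero torsion free sheaves on $X$. It
is locally of finite type, and it does not involve $H$.

\begin{lemma}\label{lemma:HN}
  Suppose that $(*)$ holds and that every $\M(v)$ is generated by $S$.
  Then $\T(X)$ is generated by $S$.
\end{lemma}

\begin{proof}
  Let $\T(v_1,\ldots,v_s)$ be the locus of sheaves whose
  Harder--Narasimhan factors have Chern characters $v_1,\ldots,v_s$, in
  order of decreasing reduced Hilbert polynomial. An open substack of
  finite type of $\T(X)$ is stratified by its intersections with
  finitely many of these loci, and the Harder--Narasimhan filtration
  exists in families on each of them \cite{nitsure}. Since the
  filtration is unique, $\T(v_1,\ldots,v_s)$ is the stack of extensions
  $$0\to A\to E\to Q\to0$$
  over $\M(v_1)\times\T(v_2,\ldots,v_s)$. By $(*)$, the reduced Hilbert
  polynomial of $A$ exceeds those of all the Harder--Narasimhan factors
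  of $Q\otimes K_X$. Hence $\Ext^2(Q,A)=\Hom(A,Q\otimes K_X)^*=0$. By
  lemma \ref{lemma:ext} and induction on $s$, each
  $\T(v_1,\ldots,v_s)$ is generated by $S$. Now apply lemma
  \ref{lemma:formal}(1),(2).
\end{proof}

\section{Blow ups}

Let $X$ be any smooth projective surface, and $p\in X$ a point with
structure sheaf $\OO_p$. For a torsion free sheaf $G$ of rank $r$, put
$$t(G)=\dim\Ext^1(\OO_p,G).$$
We have $\Hom(\OO_p,G)=0$ and $\chi(\OO_p,G)=r$. So by Serre duality,
the fibre $G\otimes\OO_p$ has dimension $r+t(G)$. In particular,
$t(G)=0$ if and only if $G$ is locally free at $p$. Let
$\T_a\subset\T(X)$ be the locally closed substack where $t=a$.

\begin{lemma}\label{lemma:fitting}
  If $\T(X)$ is generated by $S$, then so is every $\T_a$.
\end{lemma}

\begin{proof}
  Given $G$, form the universal extension
  $$0\to G\to G_1\to\OO_p\otimes\Ext^1(\OO_p,G)\to0.$$
  Since $\Ext^1(\OO_p,G)=\Hom(\OO_p,G^{**}/G)$, the sheaf $G_1$ is the
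  preimage in $G^{**}$ of the socle of $G^{**}/G$ at $p$. So it is
  torsion free. Iterating gives $G=G_0\subset G_1\subset\cdots\subset
  G_s$, where the numbers $t_i=t(G_{i-1})$ are positive and $G_s$ is
  locally free at $p$. Let $\T[t_1,\ldots,t_s]$ be the locus with these
  invariants. On a reduced stratum where $t$ is constant, the groups
  $\Ext^1(\OO_p,G)$ form a vector bundle, and the universal extension
  exists in families. Moreover $\sum t_i$ is the length of $G^{**}/G$
  at $p$, which is bounded in a bounded family. Thus any open substack
  of finite type of $\T_a$ is stratified by its intersections with
  finitely many of these loci.

  We show by induction on $s$ that each locus is generated by $S$. For
  $s=0$ it is open in $\T(X)$. Let $s>0$. Over $\T[t_2,\ldots,t_s]$,
  the fibres $G_1\otimes\OO_p$ form a vector bundle. So the surjections
  $G_1\to\OO_p\otimes V$, with $\dim V=t_1$, form an open substack of a
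  vector bundle over $\T[t_2,\ldots,t_s]\times BGL_{t_1}$. For the
  kernel $G$ of such a surjection, the connecting map
  $V\to\Ext^1(\OO_p,G)$ is injective. The condition $t(G)=t_1$ is
  therefore open, and it says that $G_1$ is the universal extension of
  $G$. The open substack which it defines is $\T[t_1,\ldots,t_s]$. The
  result follows from lemma \ref{lemma:formal}.
\end{proof}

\begin{prop}\label{prop:blowup}
  Let $\sigma:X'\to X$ be the blow up of $p$. If $\T(X)$ is generated
  by $S$, then so is $\T(X')$.
\end{prop}

\begin{proof}
  Let $C$ be the exceptional curve. Let $\mathcal U_a\subset\T(X')$ be
  the open substack of sheaves $E$ such that $R^1\sigma_*E=0$, the map
  $\sigma^*\sigma_*E\to E$ is surjective, and $c_1(E)\cdot C=a$. The
  line bundle $\OO(-C)$ is $\sigma$-ample. So tensoring with a large
  power of it carries any open substack of finite type of $\T(X')$ into
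  the disjoint union of the $\mathcal U_a$. By lemma
  \ref{lemma:fitting}, it is enough to identify $\mathcal U_a$ with an
  open substack of $\T_a$.

  A torsion free sheaf $G$ on $X$ has a locally free resolution of
  length one, and this remains exact after pulling back. Hence
  $L\sigma^*G=\sigma^*G$ and $R\sigma_*\sigma^*G=G$, and $\sigma^*$
  preserves flatness of families. We have $\sigma^!G=\sigma^*G(C)$ and
  $R\sigma_*\OO_C(-2)=\OO_p[-1]$. So duality gives
  \begin{equation}\label{eq:dual}
    \Hom(\OO_C(-1),\sigma^*G)=\Hom(\OO_C(-2),\sigma^!G)=\Ext^1(\OO_p,G).
  \end{equation}

  Let $E\in\mathcal U_a$. Then $G=\sigma_*E$ is torsion free. Since
  $R^1\sigma_*E=0$, it is flat in families and its formation commutes
  with base change. The kernel of $\sigma^*G\to E$ is killed by
  $R\sigma_*$. So it is a direct sum of copies of $\OO_C(-1)$, by
  Orlov's description of the derived category of a blow up
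  \cite{orlov}. Comparing first Chern classes shows that there are $a$
  copies:
  $$0\to\OO_C(-1)^{\oplus a}\to\sigma^*G\to E\to0.$$
  As $E$ is torsion free, every map $\OO_C(-1)\to\sigma^*G$ factors
  through the kernel. By (\ref{eq:dual}), $t(G)=a$. Thus $\sigma_*$
  defines a morphism $\mathcal U_a\to\T_a$.

  Conversely, over $\T_a$ the spaces (\ref{eq:dual}) form a vector
  bundle $W$ of rank $a$. Let $\T_a^\circ$ be the open substack where
  the evaluation map $\OO_C(-1)\otimes W\to\sigma^*G$ is injective with
  torsion free cokernel. The cokernels $E$ form a flat family over
  $\T_a^\circ$. They satisfy $R\sigma_*E=G$, so they lie in
  $\mathcal U_a$. The two constructions are mutually inverse, and
  $\mathcal U_a\cong\T_a^\circ$.
\end{proof}

\begin{thm}\label{thm:stack}
  Let $X$ be a birationally Poisson surface, and $X_0$ a minimal model
  of it. Then $\T(X)$ is generated by $X_0$.
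\end{thm}

\begin{proof}
  The surface $X_0$ is the plane, a $\PP^1$-bundle over a curve, a K3
  surface or an Abelian surface. In each case it has a polarization
  satisfying $(*)$; for a $\PP^1$-bundle, add a large multiple of a
  fibre to any ample class. By proposition \ref{prop:semistable} and
  lemma \ref{lemma:HN}, $\T(X_0)$ is generated by $X_0$. Now apply
  proposition \ref{prop:blowup} to each of the blow ups leading from
  $X_0$ to $X$.
\end{proof}

\section{Rational surfaces}\label{sec:rational}

For rational surfaces, denominators can be avoided. In this section
Chow groups have integer coefficients and $S$ is a point. So generation
means that $CH_*(\X)\otimes CH_*(T)\to CH_*(\X\times T)$ is surjective
for all $T$. Parts (1)--(4) of lemma \ref{lemma:formal} remain true,
with the same proofs. Lemmas \ref{lemma:ext}, \ref{lemma:HN},
\ref{lemma:fitting} and proposition \ref{prop:blowup} use only these
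parts, so they remain true as well. Proposition \ref{prop:semistable}
needs a different proof, which adapts \cite{es} to pairs.

\begin{prop}\label{prop:integral}
  If $X$ is a rational surface, then $\T(X)$ is generated by a point
  with integer coefficients.
\end{prop}

\begin{proof}
  By the preceding remarks, it is enough to treat $\M(v)$ when $X$ is
  minimal and $K_X\cdot H<0$. Then $\Ext^2(E,F)=0$ for all $E,F$ in
  $\M(v)$. So $\bar P_N=\bar P_N(v)$ is smooth and projective, of
  dimension $Nb-\chi(v,v)$, where $b=h^0(E(nH))$.

  Let $(E,s)$ and $(F,s')$ be points of $\bar P_N$. The map
  $s^*:\Hom(E,F)\to\Hom(V,F)$ is injective. Indeed, if $\phi s=0$, then
  $\ker\phi$ contains the image of $s$ and has the same reduced Hilbert
  polynomial as $E$, so $\phi=0$. It follows that the cone of
  $$s^*:\RHom(E,F)\to\RHom(V,F)$$
  defines a vector bundle $W$ on $\bar P_N\times\bar P_N$, of rank
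  $Nb-\chi(v,v)$. The map $s'$ gives a section of $W$. Over any base,
  this section vanishes exactly when $s'=\phi s$ for some
  $\phi:E\to F$. Such a $\phi$ is surjective by the stability of
  $(F,s')$, and hence is an isomorphism. So the zero scheme is the
  diagonal, whose class is therefore the top Chern class of $W$.

  Since $X$ has a full exceptional collection, the class of
  $\OO_\Delta$ in $K_0(X\times X)$ is an integral combination of
  exterior products. Hence the same is true of the class of $W$. The
  Chern classes of a tensor product are integral polynomials in those
  of the factors. So the diagonal of $\bar P_N$ has the form
  $\sum x_i\times y_i$. Letting it act on $CH_*(\bar P_N\times T)$
  shows that $\bar P_N$ is generated by a point.

  Finally, $\bar P_N$ is open in the vector bundle over $\M(v)$ with
  fibre $H^0(E(nH))^{\oplus N}$. It contains all $N$-tuples which span
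  $H^0(E(nH))$, so its complement has codimension at least $N-b+1$. The
  pullback $CH_*(\M(v)\times T)\to CH_*(\bar P_N\times T)$ is always
  surjective, and in any given degree it is bijective for large $N$.
  Thus $\M(v)$ is generated by a point.
\end{proof}

\section{Moduli spaces}

By a \emph{moduli space of torsion free sheaves} on $X$, we mean a
quasiprojective variety $M$, possibly reducible, which is open in one of
the following:
\begin{enumerate}
\item[(a)] the reduced algebraic space of simple torsion free sheaves on
  $X$;
\item[(b)] the reduced moduli space $\bar M(v)$, for any polarization
  and any $v$ of positive rank.
\end{enumerate}
Any connected component of $\bar M(v)$ is an example.

\begin{thm}\label{thm:main}
  Let $X$ be a birationally Poisson surface with minimal model $X_0$,
  and let $M$ be a moduli space of torsion free sheaves on $X$. Then $M$
  is generated by $X_0$. If $M$ is smooth and projective, then its Chow
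  motive is a direct summand of a finite sum
  $\bigoplus[X_0^{m_i}](n_i)$. In particular, $M$ is motivated by $X$.
\end{thm}

\begin{proof}
  In case (a), the sheaves parameterized by $M$ form an open substack
  $\mathcal U\subset\T(X)$ of finite type. It is generated by $X_0$ by
  theorem \ref{thm:stack}. For large $n$, the spaces $H^0(E(nH))$ form
  a vector bundle on $\mathcal U$. The automorphisms of $E$ are
  scalars, so the complement of the zero section is a Severi--Brauer
  fibration over $M$. Hence $M$ is generated by $X_0$, by lemma
  \ref{lemma:formal}(4),(1),(5).

  In case (b), each $P(v_j)$ is open in a vector bundle over an open
  substack of $\T(X)$, so it is generated by $X_0$. By lemmas
  \ref{lemma:types} and \ref{lemma:formal}, so are $\bar M(v)$ and its
  open subsets.

  The remaining assertions follow from lemma \ref{lemma:motive}(1),
  since $[X_0]$ is a summand of $[X]$.
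\end{proof}

\begin{cor}\label{cor:standard}
  Let $X$ and $M$ be as in the theorem, with $M$ smooth and projective.
  \begin{enumerate}
  \item The Lefschetz standard conjecture holds for $M$.
  \item All Hodge classes on the powers of $M$ are motivated in
    Andr\'e's sense.
  \item If $X_0$ is not a K3 surface, then the Chow motive of $M$ is
    finite dimensional. If $X$ is rational, it is a sum of Tate motives.
  \item If the Hodge or generalized Hodge conjecture holds for all
    powers of $X_0$, then it holds for all powers of $M$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Parts (1) and (4) follow from the theorem and \cite[Lemma 4.2,
  Corollary 4.3]{arapura}. The Andr\'e motive of $X_0$ lies in the
  category generated by Abelian varieties, and Hodge classes in this
  category are motivated \cite{andre}. This gives (2). In (3), $[X_0]$
  is the motive of an Abelian surface, or a sum of Tate twists of
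  summands of the motive of a curve. It is a sum of Tate motives when
  $X$ is rational.
\end{proof}

\begin{cor}\label{cor:singular}
  Let $X$ and $M$ be as in the theorem, with $M$ possibly singular or
  noncompact. Suppose that the Hodge conjecture holds for all powers of
  $X_0$. Then it holds for $M$ in Jannsen's form \cite[7.9]{jannsen}:
  every Hodge class in $W_{-2j}H^{BM}_{2j}(M)$ is the class of an
  algebraic cycle.
\end{cor}

\begin{proof}
  By lemma \ref{lemma:motive}(2), this Hodge structure is a quotient of
  a sum of Tate twists of cohomology groups of powers of $X_0$, by a map
  induced by algebraic cycles. Polarizable Hodge structures are
  semisimple, so a Hodge class lifts to a Hodge class. The lift is
  algebraic, and therefore so is its image.
\end{proof}

The hypothesis on the Hodge conjecture is known when $X_0$ is rational
or Abelian. When $X_0$ is rational, or ruled over a very general curve,
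the generalized Hodge conjecture holds for its powers as well
\cite[Proposition 6.5]{arapura}. For powers of K3 surfaces, both
conjectures have been announced in the preprints \cite{openai}. Nothing
proved here depends on these preprints.

\begin{cor}\label{cor:integral}
  Let $X$ be a rational surface. Let $M$ be a smooth projective moduli
  space of simple torsion free sheaves on $X$ which carries a universal
  family. Then $H^*(M,\Z)$ is torsion free and vanishes in odd degrees,
  and the integral cycle map $CH^*(M)\to H^{2*}(M,\Z)$ is an
  isomorphism.
\end{cor}

\begin{proof}
  The corresponding open substack of $\T(X)$ is $M\times B\mathbb G_m$,
  and $M$ is the complement of the zero section in a line bundle over
  it. By proposition \ref{prop:integral}, $M$ is generated by a point
  with integer coefficients. So its diagonal has the form
  $\sum x_i\times y_i$, and \cite[Theorem 2.1]{es} gives the
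  conclusion.
\end{proof}

We finish by showing that neither the hypothesis on the surface nor
torsion freeness can be dropped from theorem \ref{thm:main}. A variety
motivated by a surface with $b_1=0$ has no cohomology in odd degrees,
and this is the obstruction in both examples. The spaces in the first
example are known to be Calabi--Yau; see \cite{sacca} for their rank
zero counterparts.

\begin{prop}\label{prop:counter}\
  \begin{enumerate}
  \item Let $X$ be an Enriques surface whose K3 cover has Picard number
    $10$. For every odd $d\ge3$, there is a smooth projective
    $d$-dimensional moduli space of stable torsion free sheaves of rank
    two on $X$ which is not motivated by $X$.
  \item There are rational surfaces $X$ with a smooth projective moduli
    space of stable one dimensional sheaves which is not motivated by
    $X$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Choose a primitive class $\xi$ in the lattice
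  $\mathrm{Num}(X)$ with $\xi^2=d-1$. Let $M$ be the moduli space of
  semistable sheaves of rank two with $c_1\equiv\xi$ and $\chi=1$, for
  a general polarization. All these sheaves are stable, and there is a
  universal family $\E$ because $\chi=1$. By
  \cite[Theorem 1.1 and \S2]{yoshioka}, $M$ is nonempty, and no sheaf
  in it satisfies $E\cong E\otimes K_X$. Hence $\Ext^2(E,E)=0$, and $M$
  is smooth and projective of dimension $\xi^2+1=d$.

  The relative $\RHom(\E,\E)$ has class $\OO_M-T_M$. By Serre duality,
  its dual is $\RHom(\E,\E\otimes K_X)[2]$. The two complexes have the
  same Chern character, because $K_X$ is torsion. So
  $\ch(T_M)=\ch(T_M^*)$, and the odd Chern classes of $M$ vanish
  rationally. Since $d$ is odd, the Euler characteristic of $M$ is
  zero. Therefore $M$ has cohomology in some odd degree.

  (2) Take a smooth plane curve of degree $e\ge3$, and blow up $e^2+1$
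  points on it. Its strict transform $C$ has $C^2=-1$, so it is the
  only effective divisor in its class. The stable sheaves with rank
  zero, $c_1=[C]$ and $\chi=1$ are thus the line bundles on $C$ with
  $\chi=1$. Since $H^0(\OO_C(C))=0$, their first order deformations are
  given by $H^1(\OO_C)$. So the moduli space is isomorphic to the
  Jacobian of $C$, which has $b_1>0$.
\end{proof}

\end{document}
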